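\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\def\FF{\mathbb F}
\def\HH{\mathcal H}
\def\A{\mathcal A}
\def\CH{\operatorname{CH}}
\def\GL{\operatorname{GL}}
\def\reg{\operatorname{reg}}
\def\rk{\operatorname{rk}}
\def\tr{\operatorname{tr}}
\def\ord{\operatorname{ord}}
\def\Symb{\operatorname{Symb}}
\newcommand{\ovl}[1]{\overline{#1}}

\title{The regularity of the Chow ring of a finite $p$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We introduce {\em symbols} on the abelian subgroups of a finite $p$-group $G$ and show that they compute the extremal local cohomology of the mod $p$ Chow ring of $BG$. Totaro proved that this ring has regularity at most zero. We deduce that its regularity is exactly zero for every $p$-group if $p\geq5$, and that this fails for $p=2$ and for $p=3$.
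\end{abstract}

\subjclass[2020]{14C15; 13D45, 20D15, 20J06.}
\maketitle

\section{Introduction}\label{section:introduction}

Fix a prime $p$. For a finite group $G$, viewed as an algebraic group over $\mathbb C$, let $\CH^*_G$ be the Chow ring modulo $p$ of the classifying space $BG$, graded by codimension \cite{Totaro}. The Chern classes of a faithful representation generate an ideal whose radical is $\CH^{>0}_G$. We write $\HH^i$ for local cohomology with respect to this ideal. It does not depend on the representation, and its definition does not require $\CH^*_G$ to be finitely generated. The {\em Castelnuovo--Mumford regularity} is
\[
\reg\CH^*_G=\sup\{\,i+j\mid \HH^i(\CH^*_G)_j\neq0\,\}.
\]

The corresponding invariant of the cohomology ring $H^*(G,\FF_p)$ is always zero. Benson proved the lower bound \cite[Theorem 4.2]{Benson}, and Symonds proved the upper bound \cite{Symonds}. In \cite[Chapter 6]{Totaro}, Totaro extended the upper bound to Chow rings: $\reg\CH^*_G\leq0$. The lower bound does not extend to all finite groups. For instance, the mod $3$ Chow ring of the symmetric group of degree $3$ is polynomial on one generator of degree $2$, and has regularity $-1$. Totaro's theorem leaves open the case of $p$-groups.

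\begin{question}\label{question}
Is $\reg\CH^*_G=0$ for every finite $p$-group $G$?
\end{question}

Benson's lower bound rests on the duality theorem of Benson and Carlson \cite{BC}. It yields a non-zero class of degree $-r$ in the $r$-th local cohomology, where $r$ is the $p$-rank of $G$. For Chow rings, such a class is already missing for a group of order $p^3$ (Remark \ref{rem:modular}). In the present paper, we compute $\HH^i(\CH^*_G)_{-i}$ for every $i$ in terms of the abelian subgroups of $G$, and this answers Question \ref{question} for every prime.

\begin{thm}\label{thm:main}
The answer to Question \ref{question} is positive if and only if $p\geq5$. More precisely:
\begin{enumerate}
\item[(i)] If $p\geq5$, then $\reg\CH^*_G=0$ for every finite $p$-group $G$. In fact, $\HH^i(\CH^*_G)_{-i}\neq0$, where $i$ is the least rank of an abelian subgroup of $G$ of maximal order.
\item[(ii)] There are groups $G$ of orders $2^6$ and $3^5$ with $\reg\CH^*_G<0$, for $p=2$ and $p=3$ respectively.
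\end{enumerate}
\end{thm}

As in \cite{Symonds,Totaro}, we use Duflot's filtration by the rank of the stabilizers \cite{Duflot}. The new steps are the determination of the extremal part of this filtration, by means of group actions on curves, and the solution of the resulting problem on $p$-groups.

The paper is organized as follows. In Section \ref{section:symbols}, we define {\em symbols}, and give one criterion for the existence of a non-zero symbol and one for its non-existence. In Section \ref{section:local}, we prove that the space of $i$-symbols is dual to $\HH^i(\CH^*_G)_{-i}$. In Section \ref{section:applications}, we show that the existence criterion always applies when $p\geq5$, and we construct the examples for $p=2$ and $p=3$.

\section{Symbols}\label{section:symbols}

From now on, $G$ is a non-trivial finite $p$-group. For a group $K$, we write $K'$ for the derived subgroup and $K^q$ for the subgroup generated by the $q$-th powers. For an abelian $p$-group $A$, we write $\Omega(A)$ for the subgroup of elements of order dividing $p$. It is an $\FF_p$-vector space of dimension $\rk A$.

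\begin{notation}\label{nota:Bh}
Let $B\leq G$ be abelian and let $h\in C_G(B)$. Put $B_h=\langle B,h\rangle$ and $e(h)=|B_h:B|$. If $e=e(h)>1$, then the elements of order $p$ in the coset $h^{e/p}B$ are the products $h^{e/p}b^{-1}$ with $b\in B$ and $b^p=h^e$. Hence
\[
\rk B_h=\begin{cases}\rk B+1&\text{if $h^e\in B^p$,}\\ \rk B&\text{otherwise.}\end{cases}
\]
In the first case, we let $\omega(h)$ be an element of order $p$ in $h^{e/p}B$. It is unique modulo $\Omega(B)$.
\end{notation}

\begin{defn}[Symbol]\label{def:symbol}
An {\em $i$-symbol} on $G$ is a family $\tau$ of linear forms
\[
\tau_A\colon\Lambda^i\Omega(A)\longrightarrow\FF_p,
\]
indexed by the abelian subgroups $A\leq G$ of rank $i$, subject to the four conditions below. An expression involving $\tau_A$ with $\rk A\neq i$ is read as zero.
\begin{enumerate}
\item[(S1)] The family is invariant under conjugation by $G$.
\item[(S2)] $\tau_A=0$ unless $A$ is a maximal abelian subgroup of $G$.
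\item[(S3)] For every abelian $B\leq G$ of rank $i$ and every $o\in\Lambda^i\Omega(B)$, the map
\[
\varphi\colon C_G(B)\to B/B^p,\qquad \varphi(h)=\tau_{B_h}(o)\cdot\big(h^{e(h)}B^p\big),
\]
is a homomorphism.
\item[(S4)] For every abelian $B\leq G$ of rank $i-1$ and every $o\in\Lambda^{i-1}\Omega(B)$, the map
\[
\psi\colon C_G(B)\to\FF_p,\qquad \psi(h)=\tau_{B_h}\big(o\wedge\omega(h)\big),
\]
is a homomorphism.
\end{enumerate}
The $i$-symbols form a vector space $\Symb_i(G)$.
\end{defn}

Data indexed by abelian subgroups, with relations coming from stabilizers of group actions, also occur in the work of Kresch and Tschinkel \cite{KT}. The relations there are different.

\begin{remark}\label{rem:factor}
If $B$ is maximal abelian, then $C_G(B)=B$ and (S3) is automatic. Otherwise, (S2) shows that $\varphi$ vanishes on $B$, and $\varphi(h)$ depends only on $hB$. The same is always true of $\psi$. Both maps change sign when $h$ is inverted, and (S1) implies that both are class functions on $C_G(B)$.
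\end{remark}

We need the following facts about regular $p$-groups in the sense of P.~Hall, for which we refer to \cite[III, \S10]{Huppert}. Here $K$ is a finite $p$-group and $q$ is a power of $p$.
\begin{enumerate}
\item[(R1)] $K$ is regular if it has class less than $p$, or if $|K:K^p|<p^p$, or if $p$ is odd and $K'$ is cyclic.
\item[(R2)] If $K$ is regular, then $(K')^q=[K^q,K]$, and $(xy)^q\in x^qy^q(K')^q$ for all $x,y\in K$. Moreover, $x^q=y^q$ if and only if $(x^{-1}y)^q=1$, and $[x^q,y]=1$ if and only if $[x,y^q]=1$.
\item[(R3)] If $K$ is regular, then its elements of order dividing $p$ form a subgroup of order $|K:K^p|$.
\end{enumerate}

The next result produces non-zero symbols. Its proof takes leading terms of abelian subgroups along a chief series, a device familiar from \cite{AG}.

\begin{lem}\label{lem:existence}
Let $m$ be the maximal order of an abelian subgroup of $G$, and let $i$ be the least rank of an abelian subgroup of order $m$. Suppose that $C_G(B)$ is regular whenever $B\leq A\leq G$, with $A$ abelian of order $m$ and $A/B$ cyclic. Then $\Symb_i(G)\neq0$.
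\end{lem}

\begin{proof}
Fix a chief series $G=G_0>G_1>\dots>G_l=1$, and epimorphisms $\lambda_j\colon G_{j-1}\to\FF_p$ with kernel $G_j$. For an elementary abelian subgroup $E$, put
\[
J(E)=\{\,j\mid E\cap G_{j-1}\neq E\cap G_j\,\}.
\]
For each $j\in J(E)$, choose $x_j\in E\cap G_{j-1}$ with $\lambda_j(x_j)=1$. These elements form a basis of $E$. Their exterior product $o_E$, taken in increasing order of $j$, does not depend on the choices. Since $G$ centralizes its chief factors, $J(E)$ and $o_E$ are compatible with conjugation.

Let $\A$ be the set of abelian subgroups of order $m$ and rank $i$. Among the sets $J(\Omega(A))$ with $A\in\A$, choose one, say $J$, for which the sum of the elements is least. Define
\[
\tau_A(o_{\Omega(A)})=\begin{cases}1&\text{if $A\in\A$ and $J(\Omega(A))=J$,}\\0&\text{otherwise.}\end{cases}
\]
Then $\tau\neq0$, and (S1) and (S2) hold.

To check (S3) and (S4), let $B$ be abelian of rank $i$ or $i-1$, put $H=C_G(B)$, and take $o=o_{\Omega(B)}$. We may assume that $\tau_{B_x}\neq0$ for some $x\in H$ and, by Remark \ref{rem:factor}, that $|B|<m$. So $H$ is regular. Each $B_h$ has order at most $m$, and so the exponent of $H/B$ is $e=m/|B|\geq p$. By (R2), we have $(H')^e=[H^e,H]=1$, and
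\begin{equation}\label{equ:power}
(gh)^e=g^eh^e\qquad\text{for all $g,h\in H$.}
\end{equation}

Suppose that $\rk B=i$. Then $J(\Omega(B))=J$. If $h^e\notin B^p$, then $e(h)=e$ and $\Omega(B_h)=\Omega(B)$, so that $\tau_{B_h}(o)=1$. If $h^e\in B^p$, then $B_h$ has order less than $m$ or rank $i+1$, so that $\varphi(h)=0$. Thus $\varphi(h)=h^eB^p$ in both cases, and (S3) follows from \eqref{equ:power}.

Suppose that $\rk B=i-1$, and put $E=\Omega(B)$. We have $h^e\in B^p$ for all $h\in H$. This is clear if $e(h)<e$. If $e(h)=e$, then $|B_h|=m$, and the minimality of $i$ forces $\rk B_h=i$. We may therefore define
\[
w(h)=h^{e/p}b^{-1},\qquad\text{where $b\in B$ and $b^p=h^e$.}
\]
This element is well defined modulo $E$. It lies in $E$ if $e(h)<e$, and it is $\omega(h)$ if $e(h)=e$. Let $K\trianglelefteq H$ be generated by $E$ and all the $w(h)$. Then $KB=H^{e/p}B$, and so (R2) gives
\[
(H')^{e/p}=[H^{e/p},H]=[K,H].
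\]
By (R2) and \eqref{equ:power}, it follows that $w$ induces a homomorphism $H\to K/[K,H]E$.

As $K\neq E$, there is an index $j$ with $K\leq G_{j-1}E$ and $K\not\leq G_jE$. Then $\lambda_j$ extends to a homomorphism $\lambda\colon G_{j-1}E\to\FF_p$ with kernel $G_jE$. It is invariant under $H$, and hence $\lambda\circ w$ is a non-zero homomorphism $H\to\FF_p$.

Let $e(h)=e$. Then $B_h\in\A$ and $J(\Omega(B_h))=J(E)\cup\{j'\}$, where $j'$ is the largest index with $w(h)\in G_{j'-1}E$. We have $j'\geq j$, with equality exactly when $\lambda(w(h))\neq0$. Equality occurs for some $h$, and $J(\Omega(B_x))=J$. The choice of $J$ therefore gives $J=J(E)\cup\{j\}$. Consequently,
\[
\psi(h)=(-1)^{|\{k\in J(E)\,:\,k>j\}|}\,\lambda(w(h)).
\]
This formula also holds when $e(h)<e$, as both sides vanish. This proves (S4).
\end{proof}

In the opposite direction, conditions (S3) and (S4) can force every symbol to vanish.

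\begin{lem}\label{lem:nonexistence}
Let $G$ be non-abelian, with elementary abelian center $Z$. Suppose that every maximal abelian subgroup $A$ satisfies $|A:Z|=p$. Suppose also that $G$ is generated by its elements of order $p$, and by its elements of order $p^2$. Then $\Symb_i(G)=0$ for all $i$.
\end{lem}

\begin{proof}
Put $c=\rk Z$. The maximal abelian subgroups are the groups $Z_h=\langle Z,h\rangle$ with $h\notin Z$. The rank of $Z_h$ is $c$ if $h$ has order $p^2$, and $c+1$ if $h$ has order $p$. By (S2), only these two values of $i$ need to be considered. We take $B=Z$.

If $i=c$, then $\varphi$ vanishes on the elements of order $p$. So $\varphi=0$, which gives $\tau_{Z_h}=0$ for every $h$ of order $p^2$. If $i=c+1$, then $\psi$ vanishes on the elements of order $p^2$. So $\psi=0$, which gives $\tau_{Z_h}=0$ for every $h\notin Z$ of order $p$.
\end{proof}

\section{Local cohomology}\label{section:local}

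We now relate symbols to the ring $R=\CH^*_G$. For a subgroup $H\leq G$ acting on a smooth quasi-projective complex variety $Y$, let $\CH^*_H(Y)$ be the equivariant Chow ring modulo $p$. We use its standard properties \cite{EG,Totaro}: proper pushforward and transfer, the localization sequence, the self-intersection formula, and the formulas for projective bundles and principal $\GL_n$-bundles. We put $\varepsilon_e=\exp(2\pi\sqrt{-1}/e)$, and identify the group of $p$-th roots of unity with $\FF_p$ by $\varepsilon_p\mapsto1$.

Fix a faithful representation $V$ of $G$, and let $S=\CH^*_H(Y)$. The quotient of $S$ by the Chern classes of $V$ is the mod $p$ Chow ring of the variety $(Y\times\GL(V))/H$, so it vanishes in large degrees. Hence $\HH^*(S)$ may be computed from the \v Cech complex on any homogeneous elements $t_1,\dots,t_i$ of positive degree for which $S/(t_1,\dots,t_i)$ vanishes in large degrees. If, in addition, $S$ is free over $\FF_p[t_1,\dots,t_i]$, then $\HH^j(S)=0$ for $j\neq i$, and $\HH^i(S)$ has as basis the fractions
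\begin{equation}\label{equ:fractions}
\frac{y}{t_1^{a_1}\cdots t_i^{a_i}},\qquad a_1,\dots,a_i\geq1,
\end{equation}
where $y$ runs through a homogeneous basis of $S$ over $\FF_p[t_1,\dots,t_i]$.

Let $A$ be abelian of rank $i$. Restriction identifies $\CH^*_A$ with $\CH^*_{\Omega(A)}$, the symmetric algebra on the characters of $\Omega(A)$. We thus have an identification
\begin{equation}\label{equ:orientation}
\HH^i(\CH^*_A)_{-i}=\Lambda^i\Omega(A),\qquad \frac1{t_1\cdots t_i}=x_1\wedge\dots\wedge x_i,
\end{equation}
where $(t_j)$ and $(x_j)$ are any dual bases. So each $o\in\Lambda^i\Omega(A)$ has a transfer $\tr_A^G(o)\in\HH^i(R)_{-i}$.

\begin{thm}\label{thm:duality}
For every $i\geq0$, the formula $\tau_A(o)=f(\tr_A^G(o))$ defines an isomorphism
\[
\operatorname{Hom}\big(\HH^i(\CH^*_G)_{-i},\FF_p\big)\longrightarrow\Symb_i(G),\qquad f\mapsto\tau.
\]
\end{thm}

The proof takes up the rest of the section. We begin with a form of Duflot's depth theorem, proved by the argument of Broto and Henn \cite{BH} (see \cite[Chapter 3]{Totaro} for Chow rings).

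\begin{lem}\label{lem:depth}
Let $H$ act on a smooth connected quasi-projective variety $Y$, and let $E\leq Z(H)$ be an elementary abelian subgroup which acts trivially. Suppose that homogeneous elements $t_1,\dots,t_k\in S=\CH^*_H(Y)$ of positive degree restrict, at a point of $Y$, to a regular sequence in $\CH^*_E$. Then $S$ is free over $\FF_p[t_1,\dots,t_k]$.
\end{lem}

\begin{proof}
Multiplication $E\times H\to H$ induces a ring homomorphism
\[
S\to\CH^*_{E\times H}(Y)=\CH^*_E\otimes S,
\]
which is split by restriction to $H$. Filter the target by the degree in the second factor. On the associated graded module, the $t_j$ act through their restrictions to $\CH^*_E$. So the target is free over $\FF_p[t_1,\dots,t_k]$. Its direct summand $S$ is graded, bounded below and projective, and hence free.
\end{proof}

The relations (S3) and (S4) come from curves.

\begin{defn}\label{def:curve}
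Let $H\leq G$ and $B\leq Z(H)$. An {\em $(H,B)$-curve} is a smooth connected projective curve $C$ with an action of $H$ whose kernel is $B$. The stabilizer $H_z$ of $z\in C$ is cyclic over $B$, and so abelian. If $e=|H_z:B|$, we choose $h_z\in H_z$ acting on the tangent line at $z$ as $\varepsilon_e$. Thus $H_z=B_{h_z}$. We write $\iota_z\colon\CH^*_{H_z}\to\CH^*_H(C)$ for the pushforward from the orbit of $z$.
\end{defn}

The cosets $h_zB$ are the local monodromies of the covering $C\to C/H$. We use two classical facts about them. The first follows from the presentation of the fundamental group of a punctured surface, and the second is Riemann's existence theorem.
\begin{enumerate}
\item[(C1)] Every homomorphism $\theta$ from $H/B$ to an abelian group satisfies $\sum_{z\in C/H}\theta(h_z)=0$.
\item[(C2)] If $h_1h_2h_3=1$ and $H=\langle B,h_1,h_2\rangle$, then there is an $(H,B)$-curve with $C/H=\mathbb P^1$, unramified outside three points, at which the local monodromies are conjugate to $h_1B$, $h_2B$ and $h_3B$.
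\end{enumerate}

\begin{lem}\label{lem:curve}
Let $C$ be an $(H,B)$-curve.
\begin{enumerate}
\item\label{it:bundle} For every character $\chi$ of $B$, there is an $H$-equivariant line bundle $L$ on $C$ on which $B$ acts through $\chi$.
\item\label{it:order} Let $L$ be such a bundle, with $\chi^p=1$, and let $s\neq0$ be an $H$-invariant rational section of $L^{\otimes p}$. If $H_z\neq B$, then
\[
\ord_z(s)\equiv\chi\big(h_z^{e(h_z)}\big)\pmod p.
\]
\item\label{it:boundary} Suppose that $\rk B=i-1$, and let $\Sigma=\{z\in C\mid\rk H_z=i\}$. There is an exact sequence
\begin{equation}\label{equ:curve}
0\to\bigoplus_{z\in\Sigma/H}\CH^*_{H_z}\to\CH^*_H(C)\to\CH^*_H(C\setminus\Sigma)\to0.
\end{equation}
Let $t_1,\dots,t_{i-1}$ be the first Chern classes of equivariant line bundles whose characters form a basis of the dual of $\Omega(B)$, and let $o$ be the exterior product of the dual basis. Then the connecting map in local cohomology satisfies
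\[
\partial\Big(\frac1{t_1\cdots t_{i-1}}\Big)=\pm\big(o\wedge\omega(h_z)\big)_{z\in\Sigma/H}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For \eqref{it:bundle}, let $V_\chi$ be the representation of $H$ induced from $\chi$. The generic fiber of $(C\times\mathbb P(V_\chi))/H\to C/H$ is a Severi--Brauer variety, so it has a rational point by Tsen's theorem. This gives an equivariant rational map $C\to\mathbb P(V_\chi)$, which is a morphism. Take for $L$ the pullback of the tautological bundle.

For \eqref{it:order}, put $e=e(h_z)$ and $n=\ord_z(s)$, and let $h_z$ act on $L_z$ by the scalar $\mu$. The invariance of $s$ gives $\mu^p=\varepsilon_e^n$. Hence $\chi(h_z^e)=\mu^e=\varepsilon_p^n$.

For \eqref{it:boundary}, let $z\in\Sigma$, and let $\nu\in S=\CH^*_{H_z}$ be the first Chern class of the tangent line. As a character of $\Omega(H_z)$, it vanishes on $\Omega(B)$ and takes the value $1\in\FF_p$ at $\omega(h_z)$. So $S=\FF_p[t_1,\dots,t_{i-1},\nu]$. The composite of $\iota_z$ with restriction to $z$ is multiplication by $\nu$, while the classes supported on the other orbits restrict to zero. Therefore the localization sequence \eqref{equ:curve} is exact on the left, and it maps to the sequence
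\[
0\to S\xrightarrow{\ \nu\ }S\to S/(\nu)\to0,
\]
the map on the left being the projection to the summand of $z$.

The group $H$ acts freely on the torus bundle over $C\setminus\Sigma$ defined by the given line bundles. So $\CH^*_H(C\setminus\Sigma)/(t_1,\dots,t_{i-1})$ vanishes in large degrees, and the fraction in the statement is defined. The connecting map of the second sequence sends $1/(t_1\cdots t_{i-1})$ to $\pm1/(t_1\cdots t_{i-1}\nu)$, with a sign depending only on $i$. By \eqref{equ:orientation}, this is $\pm o\wedge\omega(h_z)$.
\end{proof}

\begin{prop}\label{prop:necessary}
For every linear form $f$ on $\HH^i(R)_{-i}$, the family $\tau_A(o)=f(\tr_A^G(o))$ is an $i$-symbol.
\end{prop}

\begin{proof}
Condition (S1) is clear. If $A<A_1$ are abelian, then restriction from $A_1$ to $A$ is surjective and $\tr_A^{A_1}(1)=0$. So $\tr_A^{A_1}=0$ by the projection formula, which proves (S2).

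For (S3) and (S4), let $h_1,h_2\in C_G(B)$, and put $h_3=(h_1h_2)^{-1}$ and $H=\langle B,h_1,h_2\rangle$. Let $C$ be as in (C2). By Remark \ref{rem:factor}, it suffices to show that $\sum_{z\in C/H}\varphi(h_z)=0$ when $B$ is not maximal abelian, and that $\sum_{z\in C/H}\psi(h_z)=0$.

If $\rk B=i-1$, then Lemma \ref{lem:curve}\eqref{it:bundle} and \eqref{it:boundary} show that
\[
\sum_{z\in\Sigma/H}\iota_z\big(o\wedge\omega(h_z)\big)=0\qquad\text{in $\HH^i(\CH^*_H(C))$.}
\]
We push forward to a point, transfer to $G$ and apply $f$. This gives (S4).

Let $\rk B=i$, put $E=\Omega(B)$, and let $\chi$ be a character of $B$ with $\chi^p=1$. Choose $L$ as in Lemma \ref{lem:curve}\eqref{it:bundle}. As $B$ acts trivially on $L^{\otimes p}$, this bundle has an invariant rational section $s\neq0$. Put $n_z=\ord_z(s)$. Then
\[
\sum_{z\in C/H}n_z\iota_z(1)=p\,c_1(L)=0.
\]
We keep only the terms with $p\nmid n_z$. For these, Lemma \ref{lem:curve}\eqref{it:order} shows that $\Omega(H_z)=E$, and so $\CH^*_{H_z}=\CH^*_E$. The restriction map $\CH^*_H(C)\to\CH^*_E$ at a point does not depend on the point, and it is surjective by Lemma \ref{lem:curve}\eqref{it:bundle}. The projection formula now shows that $\sum n_z\iota_z$ vanishes on all of $\CH^*_E$. Hence $\sum n_z\tr_{H_z}^G=0$, and $\sum n_z\tau_{H_z}(o)=0$. The terms with $H_z=B$ vanish by (S2). By Lemma \ref{lem:curve}\eqref{it:order}, the others add up to $\chi\big(\sum\varphi(h_z)\big)$. As $\chi$ is arbitrary, (S3) follows.
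\end{proof}

To see that there are no other generators or relations, we pass to the variety $X$ of complete flags in $V$. Let $N=\dim X$, let $L_1,\dots,L_n$ be the tautological line bundles, and put $M=\CH^*_G(X)$. The stabilizer $G_x$ of $x\in X$ acts faithfully on $\bigoplus_jL_{j,x}$, so it is abelian. Define
\[
X_i=\{x\mid\rk G_x=i\},\qquad X_{\leq i}=\{x\mid\rk G_x\leq i\}.
\]
Then $X_{\leq i}$ is open, and $X_i$ is closed in $X_{\leq i}$. Moreover, $X_i$ is the disjoint union of the smooth varieties $X^E\cap X_{\leq i}$, where $E$ is elementary abelian of rank $i$. Put $M_i=\CH^*_G(X_{\leq i})$ and $Q_i=\CH^*_G(X_i)$, both graded by codimension in $X$. We have
\[
Q_i=\bigoplus_WQ_W,\qquad Q_W=\CH^*_{G_W}(W),
\]
where $W$ runs through representatives of the orbits of connected components of $X_i$, and $G_W$ is the stabilizer of $W$.

\begin{notation}\label{nota:W}
Let $W$ be a component of $X_i$, and let $E$ be the common value of $\Omega(G_x)$ for $x\in W$. On $W$, the group $E$ acts on each $L_j$ through a fixed character. These characters are jointly faithful and are preserved by $G_W$, so $E$ is central in $G_W$. Renumber the bundles so that the characters of $L_1,\dots,L_i$ form a basis of the dual of $E$. Put $t_j=c_1(L_j)$, and let $o_W\in\Lambda^iE$ be the exterior product of the dual basis.

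These $i$ line bundles define a principal bundle $\widetilde W\to W$ under the torus $T=\mathbb G_m^i$. The group $G_W$ acts freely on $\widetilde W$. We put $U_W=\widetilde W/G_W$, so that $Q_W/(t_1,\dots,t_i)$ is the mod $p$ Chow ring of $U_W$.
\end{notation}

We recall the theorem of Fulton, MacPherson, Sottile and Sturmfels \cite[Theorem 1]{FMSS}. If a torus $T$ acts on a variety $U$, then the Chow group of $j$-dimensional cycles on $U$ is generated by the $T$-stable closed subvarieties of dimension $j$. The relations are generated by the divisors of rational $T$-eigenfunctions on $T$-stable closed subvarieties of dimension $j+1$. In $U_W$, the $T$-stable subvarieties correspond to the $G_W$-orbits of irreducible closed subvarieties $Y\subseteq W$, and they have dimension $\dim Y+i$.

For $x\in X$, we write $\iota_x\colon\CH^*_{G_x}\to M$ for the pushforward from the orbit of $x$. It raises degrees by $N$.

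\begin{prop}\label{prop:filtration}
With the above notation, the following hold.
\begin{enumerate}
\item\label{it:exact} The sequence $0\to Q_i\to M_i\to M_{i-1}\to0$ is exact.
\item\label{it:CM} Let $W$ be a component of $X_i$. Then $\HH^j(Q_W)=0$ for $j\neq i$. The module $\HH^i(Q_W)$ is spanned by the fractions $[GY]/(t_1^{a_1}\cdots t_i^{a_i})$, of degree $N-\dim Y-\sum a_j$, where $Y\subseteq W$ is closed and irreducible and all $a_j\geq1$. Its component of degree $N-i$ is the mod $p$ Chow group of $i$-dimensional cycles on $U_W$.
\item\label{it:span} We have $\reg R\leq0$, and pushforward to a point gives an isomorphism $\HH^i(M)_{N-i}\cong\HH^i(R)_{-i}$. The left-hand side is spanned by the classes $\iota_x(o)$, with $x\in X_i$ and $o\in\Lambda^i\Omega(G_x)$, and $\iota_x(o)$ is sent to $\tr_{G_x}^G(o)$.
\end{enumerate}
\end{prop}

Part \eqref{it:exact} and the inequality in \eqref{it:span} are, in essence, the results of Duflot, Symonds and Totaro cited in the introduction.

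\begin{proof}
The normal bundle of $W$ has no non-zero vector fixed by $E$. So its Euler class has non-zero restriction to $\CH^*_E$, and it is not a zero divisor in $Q_W$, by Lemma \ref{lem:depth}. The self-intersection formula gives \eqref{it:exact}.

By the same lemma, $Q_W$ is free over $\FF_p[t_1,\dots,t_i]$. By \cite{FMSS}, we can choose a basis among the classes $[GY]$. Now \eqref{it:CM} follows from \eqref{equ:fractions}.

By \eqref{it:exact} and \eqref{it:CM}, the module $\HH^i(M)$ vanishes in degrees greater than $N-i$. The $R$-module $M$ is free, with one basis element of degree $N$, which pushes forward to $1$, and all the others of lower degree. This gives $\reg R\leq0$ and the stated isomorphism.

The kernel of $M\to M_i$ is filtered by the $Q_j$ with $j>i$, so $\HH^i(M)\to\HH^i(M_i)$ is injective. Similarly $\HH^i(M_{i-1})=0$, so $\HH^i(Q_i)\to\HH^i(M_i)$ is surjective. In degree $N-i$, the module $\HH^i(Q_W)$ is spanned by the fractions $[Gx]/(t_1\cdots t_i)$ with $x\in W$. Such a fraction has the same image in $\HH^i(M_i)$ as $\iota_x(o_W)$. This proves \eqref{it:span}.
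\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
The map is well defined by Proposition \ref{prop:necessary}, and injective by Proposition \ref{prop:filtration}\eqref{it:span}. Since $\Symb_0(G)=0$ by (S2), we may assume that $i\geq1$. Let $\tau$ be an $i$-symbol. By Proposition \ref{prop:filtration}, there is an exact sequence
\[
\HH^{i-1}(Q_{i-1})_{N-i}\xrightarrow{\ \partial\ }\HH^i(Q_i)_{N-i}\longrightarrow\HH^i(M_i)_{N-i}\longrightarrow0.
\]
We show that the formula
\begin{equation}\label{equ:F}
F\Big(\frac{[Gx]}{t_1\cdots t_i}\Big)=\tau_{G_x}(o_W),\qquad x\in W,
\end{equation}
defines a linear form on the middle term, and that $F\circ\partial=0$. Then $F$ induces a form $f$ on $\HH^i(M)_{N-i}\cong\HH^i(R)_{-i}$, and (S1) gives $f(\tr^G_{G_x}(o))=\tau_{G_x}(o)$ for all $x\in X_i$. A maximal abelian subgroup fixes a flag, and hence equals the stabilizer of that flag. So $f$ maps to $\tau$, by (S2).

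Both steps use the following construction. Let $Y$ be a closed irreducible curve in a component $W$ of some $X_j$. Let $H$ be its stabilizer, let $\pi\colon C\to X$ be the normalization of its closure, and let $B$ be the kernel of the action of $H$ on $C$. Then $B$ is abelian, with $\Omega(B)=E$ as in Notation \ref{nota:W}. It acts on the bundles $\pi^*L_k$ through characters which are jointly faithful and preserved by $H$. So $B$ is central in $H$, and $C$ is an $(H,B)$-curve. Note that, by (S2),
\begin{equation}\label{equ:small}
\tau_{H_z}=0\qquad\text{unless $H_z=G_{\pi(z)}$.}
\end{equation}

We first show that $F$ is well defined. Let $W$ be a component of $X_i$. By (S1), the right-hand side of \eqref{equ:F} depends only on the $G_W$-orbit of $x$. By \cite{FMSS}, it remains to check that $F$ vanishes on the divisor of an eigenfunction on the subvariety of $U_W$ given by a curve $Y\subseteq W$. Such a function is an $H$-invariant rational section $s$ of a bundle $\pi^*(L_1^{\otimes a_1}\otimes\dots\otimes L_i^{\otimes a_i})$. Invariance under $E$ forces $p$ to divide every $a_j$. So this bundle is $L^{\otimes p}$ for an equivariant bundle $L$, on which $B$ acts through a character $\chi$ with $\chi^p=1$. Computing the divisor on the normalization, we find that $F$ takes on it the value
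\[
\sum_{z\in\pi^{-1}(W)/H}\ord_z(s)\,|G_{\pi(z)}:H_z|\,\tau_{G_{\pi(z)}}(o_W)=\sum_{z\in C/H}\ord_z(s)\,\tau_{H_z}(o_W).
\]
The equality follows from \eqref{equ:small}, because $\rk G_{\pi(z)}>i$ when $\pi(z)\notin W$. If $B$ is maximal abelian, then $H=B$, and the sum is $\deg(L^{\otimes p})\,\tau_B(o_W)=0$. Otherwise the points with $H_z=B$ contribute nothing, and the sum is $\chi\big(\sum\varphi(h_z)\big)$ by Lemma \ref{lem:curve}\eqref{it:order}. This is zero by (S3) and (C1).

We now show that $F\circ\partial=0$. Let $W$ be a component of $X_{i-1}$. By Proposition \ref{prop:filtration}\eqref{it:CM}, the space $\HH^{i-1}(Q_W)_{N-i}$ is spanned by fractions whose numerator is the class $[Gx]$ of an orbit, and by the fractions $[GY]/(t_1\cdots t_{i-1})$ with $Y$ a curve. Those of the first kind lift to $\HH^{i-1}(M)$ by means of $\iota_x$, so they are killed by $\partial$.

Let $Y$ be a curve. Pushforward along $\pi$, followed by transfer to $G$ and restriction to $X_{\leq i}$, maps the sequence \eqref{equ:curve} to the sequence
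\[
0\to Q_i\to M_i\to M_{i-1}\to0.
\]
The map on the right has image in $Q_W$, and it sends $1$ to $[GY]$. On the summand of $z\in\Sigma$, the map on the left factors through the transfer from $H_z$ to $G_{\pi(z)}$. So it is zero unless $H_z=G_{\pi(z)}$, in which case it is the pushforward from the orbit of $\pi(z)$. By Lemma \ref{lem:curve}\eqref{it:boundary} and \eqref{equ:small},
\[
F\partial\Big(\frac{[GY]}{t_1\cdots t_{i-1}}\Big)=\pm\sum_{z\in\Sigma/H}\tau_{H_z}\big(o_W\wedge\omega(h_z)\big)=\pm\sum_{z\in C/H}\psi(h_z).
\]
This is zero by (S4) and (C1).
\end{proof}

\section{Applications to finite $p$-groups}\label{section:applications}

By Theorem \ref{thm:duality} and the inequality $\reg\CH^*_G\leq0$, the regularity is zero if and only if $G$ has a non-zero symbol. The next table lists the cases that we treat, with the results used in each.

\begin{center}
\begin{tabular}{|l|c|c|}
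\hline
Group $G$ & $\reg\CH^*_G$ & Results used\\ \hline
any $p$-group, $p\geq5$ & $0$ & \ref{lem:existence}, \ref{prop:regular}\\
any regular $p$-group & $0$ & \ref{lem:existence}\\
$P_2$, of order $2^6$ & negative & \ref{lem:nonexistence}, \ref{prop:examples}\\
$P_3$, of order $3^5$ & negative & \ref{lem:nonexistence}, \ref{prop:examples}\\ \hline
\end{tabular}
\end{center}

\smallskip
We write $\gamma_j(K)$ and $Z_j(K)$ for the terms of the lower and upper central series of $K$, and recall that $[\gamma_j(K),Z_j(K)]=1$. We also use two facts about a $p$-group $K$ with $p$ odd. Every non-cyclic normal subgroup of $K$ contains a normal subgroup of $K$ which is elementary abelian of order $p^2$ \cite[III, \S7]{Huppert}. If $|K:K^p|\leq p^2$, then $K$ is metacyclic \cite[III, \S11]{Huppert}.

\begin{lem}\label{lem:normal}
Let $p\geq5$, and let $D$ be a normal subgroup of a $p$-group $K$ with $|D:D^p|\geq p^3$. Then $D$ contains a normal subgroup of $K$ of order $p^3$ and exponent $p$.
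\end{lem}

\begin{proof}
We may assume that $D$ is minimal subject to the hypothesis. Let $D_0\trianglelefteq K$ have index $p$ in $D$. Then $|D_0:D_0^p|\leq p^2$, and so $|D:D^p|=p^3$. Now apply (R1) and (R3) to $D$.
\end{proof}

\begin{prop}\label{prop:regular}
Let $p\geq5$, and let $H$ be a $p$-group with center $Z$. Suppose that some abelian subgroup $A$ of maximal order in $H$ has $A/Z$ cyclic. Then $H$ has class at most $3$, or $H'$ is cyclic. In particular, $H$ is regular.
\end{prop}

\begin{proof}
Write $A=\langle x\rangle Z$ and $e=|A:Z|$. We use bars for images in $\ovl H=H/Z$, and remove them to denote full preimages. Every abelian subgroup containing $Z$ has index at most $e$ over $Z$. In particular, $\ovl H$ has exponent $e$.

If $e=1$, then $H$ is abelian. If $e=p$, choose $y\in Z_2(H)\setminus Z$. Then $H'\leq C_H(y)=\langle y\rangle Z\leq Z_2(H)$, and $H$ has class at most $3$. So assume that $e\geq p^2$. We make two observations.
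\begin{enumerate}
\item[(a)] If $\ovl K\trianglelefteq\ovl H$ has exponent $p$ and order at most $p^3$, then $H^p$ centralizes $K$. Indeed, for $h\in H$, the group $\ovl K\langle\ovl h\rangle$ is cyclic over its third center, so it has class at most $3$. Then $K\langle h\rangle$ has class at most $4$, and it is regular. For $k\in K$ we have $[k^p,h]=1$, and hence $[k,h^p]=1$ by (R2).
\item[(b)] The element $x^p$ centralizes no abelian subgroup $D\geq Z$ with $\ovl D$ elementary abelian of order $p^3$. Indeed, $D\langle x^p\rangle$ would be abelian of index at least $p^2\cdot e/p>e$ over $Z$.
\end{enumerate}

We claim that $\ovl H$ is metacyclic. Suppose not. By Lemma \ref{lem:normal}, there is $\ovl K\trianglelefteq\ovl H$ of order $p^3$ and exponent $p$. If $\ovl H^{\,p}$ is not cyclic, then it contains an elementary abelian subgroup $\ovl U\trianglelefteq\ovl H$ of order $p^2$. Since $U\leq H^pZ$, observation (a) shows that $U$ and $x^p$ centralize both $U$ and $K$. For $k\in K\setminus U$, the group $D=\langle U,k\rangle$ contradicts (b). So $\ovl H^{\,p}$ is cyclic. It is then generated by a $p$-th power, and therefore $\ovl H^{\,p}=\langle\ovl x^p\rangle$.

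Put $Q=\ovl H/\langle\ovl x^{p^2}\rangle$, so that $|Q^p|=p$. The subgroup $C_H(x^p)$ is proper, and so its complement generates $H$. If $h\notin C_H(x^p)$, then $\ovl h^p$ does not generate $\langle\ovl x^p\rangle$, and the image of $h$ in $Q$ has order dividing $p$. Thus $Q$ is generated by elements of order $p$, but has exponent $p^2$. By (R3) and (R1), its class $c$ satisfies $c\geq p\geq5$. We deduce that
\begin{equation}\label{equ:gamma3}
|\gamma_3(Q):\gamma_3(Q)^p|\geq p^3.
\end{equation}
This is clear if $c\geq6$, because $|\gamma_3(Q)|\geq p^{c-2}$. Let $c=5$, and let $a,b\in Q$. The group $\langle a\rangle Q'$ has class at most $4$, so it is regular. As $a^p$ is central, we have $(b^{-1}ab)^p=a^p$, and (R2) gives $[a,b]^p=1$. Then $Q'$ has exponent $p$ by (R3), and \eqref{equ:gamma3} follows again.

By \eqref{equ:gamma3} and Lemma \ref{lem:normal}, we may choose $\ovl K$ inside $\gamma_3(\ovl H)$. Let $\ovl{K_0}\trianglelefteq\ovl H$ have index $p$ in $\ovl K$. Then $K_0\leq Z_3(H)$ and $K\leq\gamma_3(H)Z$. So $K_0$ is central in $K$, and $K$ is abelian. Now (a) and (b) contradict each other. This proves the claim.

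Hence $H=D\langle b\rangle$, where $D=\langle a\rangle Z$ is abelian and normal. The map $d\mapsto[d,b]$ is a homomorphism from $D$ onto $H'$ whose kernel contains $Z$. So $H'$ is cyclic. The last assertion follows from (R1).
\end{proof}

We turn to the two remaining primes.

\begin{prop}\label{prop:examples}
There are groups $P_2$ of order $2^6$ and $P_3$ of order $3^5$ which satisfy the hypotheses of Lemma \ref{lem:nonexistence}.
\end{prop}

\begin{proof}
Let $P_2$ be the largest group of class $2$ generated by three involutions $x,y,z$. The subgroup $Z=\langle[x,y],[x,z],[y,z]\rangle$ and the quotient $P_2/Z$ are elementary abelian of order $8$, and the commutator map $\Lambda^2(P_2/Z)\to Z$ is an isomorphism. So $Z$ is the center, and $C_{P_2}(h)=\langle h\rangle Z$ for $h\notin Z$. The elements $xy$, $xz$ and $xyz$ generate $P_2$. Their squares are $[x,y]$, $[x,z]$ and $[x,y][x,z][y,z]$, so they have order $4$.

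Let $\Gamma$ be the free nilpotent group of class $3$ on $x$ and $y$. Put $c=[y,x]$, $u=[c,x]$ and $v=[c,y]$, where $[a,b]=a^{-1}b^{-1}ab$. These three elements form a basis of the free abelian group $\Gamma'$, and collection gives
\[
[y,x^3]=c^3u^3,\qquad[y^3,x]=c^3v^3,\qquad(xy)^3=x^3y^3c^3uv^5.
\]
So $x^3$ and $y^3$ are central modulo $(\Gamma')^3$, and
\[
P_3=\Gamma/\langle x^3,y^3,(\Gamma')^3\rangle
\]
has order $3^5$. The subgroup $Z=\langle u,v\rangle$ is central and elementary abelian, and $P_3/Z$ is non-abelian of order $27$ and exponent $3$.

Let $h\in x^ay^bP_3'$ with $(a,b)\not\equiv(0,0)\pmod3$. Working modulo $Z$, we see that $C_{P_3}(h)\leq\langle h\rangle P_3'$. Since $[c,h]=u^av^b\neq1$, it follows that $C_{P_3}(h)=\langle h\rangle Z$, and also that $C_{P_3}(c)=\langle c\rangle Z$. Thus $Z$ is the center, and it has index $3$ in every maximal abelian subgroup. The generators $x$ and $y$ have order $3$, while $xy$ has order $9$. Applying the automorphism which fixes $x$ and inverts $y$, we find that $xy^{-1}$ has order $9$ too. Finally, $xy$ and $xy^{-1}$ generate $P_3$.
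\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is obvious for the trivial group. Let $p\geq5$, let $A$ be an abelian subgroup of maximal order in $G\neq1$, and let $B\leq A$ with $A/B$ cyclic. Then $A$ is an abelian subgroup of maximal order in $H=C_G(B)$, and $B\leq Z(H)\leq A$. By Proposition \ref{prop:regular}, the group $H$ is regular. So (i) follows from Lemma \ref{lem:existence} and Theorem \ref{thm:duality}. Part (ii) follows from Proposition \ref{prop:examples}, Lemma \ref{lem:nonexistence} and Theorem \ref{thm:duality}.
\end{proof}

\begin{remark}\label{rem:modular}
In Theorem \ref{thm:main}(i), the index $i$ cannot be replaced by the $p$-rank. Let $p$ be odd, and let $G$ be non-abelian of order $p^3$ and exponent $p^2$. It has $p$-rank $2$, and it is generated by its elements of order $p^2$. Condition (S4) with $B=Z(G)$ gives $\Symb_2(G)=0$. Thus $\HH^2(\CH^*_G)_{-2}=0$, whereas $\HH^1(\CH^*_G)_{-1}\neq0$ by Lemma \ref{lem:existence}.
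\end{remark}

For $p=2$ and $p=3$, Theorem \ref{thm:duality} reduces Question \ref{question} for any given group to a finite system of linear equations over $\FF_p$. When the regularity is negative, our method does not give its value. In particular, we have not determined $\reg\CH^*_{P_2}$ or $\reg\CH^*_{P_3}$.

\end{document}
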